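\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\A}{\mathcal A}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Sc}{\mathcal S}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\ul}[1]{[\![#1]\!]}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[The growth threshold for quantum multigraphs]{The Growth Threshold in the Positivstellensatz for Quantum Multigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Netzer and Thom certify inequalities between multigraph densities by sums of squares, after a small perturbation that matches a growth condition on graph parameters. We determine which inequalities are certified by an arbitrary even perturbation series with nonnegative coefficients. If its logarithmic integral diverges, these are all inequalities valid for edge weights within the radius of convergence. If it converges, they are only the exact sums of squares. In particular we obtain a Positivstellensatz with no growth hypothesis and no error term. We also prove degree bounds, with sharp asymptotics in the strictly positive case.
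\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, graphs are finite, undirected and loopless, and parallel edges are allowed. A {\it weighted graph} on $[n]$ is a real symmetric matrix $G=(g_{ij})$ with zero diagonal. The {\it density} of a graph $F$ in $G$ is
$$t(F,G)=\frac{1}{n^{|V_F|}}\sum_{\varphi\colon V_F\to[n]}\ \prod_{vw\in E_F}g_{\varphi(v)\varphi(w)}.$$
Isolated vertices of $F$ do not affect this number, so we always delete them, and we write $1$ for the empty graph. Let $K_2^j$ consist of two vertices joined by $j$ edges. For a polynomial $h=\sum_jh_jx^j$ we put $h(K_2)=\sum_jh_jK_2^j$.

\begin{definition}
(1) A {\it quantum multigraph} is a finite real linear combination $a$ of graphs. Densities are extended linearly.

(2) For $d\in[0,\infty]$, we call $a$ {\it $d$-nonnegative} if $t(a,G)\geq0$ whenever all $|g_{ij}|\leq d$. For $d=\infty$ we just say {\it nonnegative}.
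\end{definition}

\begin{example}\label{rob}
(1) $1-K_2^2$ is $1$-nonnegative, but not nonnegative.

(2) Let $T$ be the triangle with all edges doubled, and $P$ the path with two edges of multiplicities $4$ and $2$. Then $a_R=K_2^6+T-2P$ is nonnegative \cite[Example 3.5]{NT}. Indeed, $3\,t(a_R,G)$ is an average of values of Robinson's form
$$R=\sum_ix_i^6-\sum_{i\neq j}x_i^4x_j^2+3x_1^2x_2^2x_3^2,$$
which is nonnegative on $\R^3$ but is not a sum of squares.
\end{example}

For simple graphs, Lov\'asz and Szegedy \cite{LS} proved that every valid density inequality is a sum of squares up to an arbitrarily small error. Hatami and Norin \cite{HN} showed that the error is needed and that validity is undecidable; see \cite{BRW} for real weights. Netzer and Thom \cite{NT} proved three Positivstellens\"atze for multigraphs. In each of them, $a$ is tested against reflection positive parameters $t$ that satisfy a growth condition. Under the condition $|t(K_2^j)|\leq d^j$ they represent $a+\epsilon$ in a preorder, and $a+\epsilon(1+d^{-2r}K_2^{2r})$ as a sum of squares (Theorems 3.2 and 3.9 there). Under the condition $\sum_it(K_2^{2i})/i!<\infty$ they represent $a+\epsilon\sum_{i\leq r}K_2^{2i}/i!$ as a sum of squares (Theorem 3.6 there). They give no bounds on the certificates.

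These perturbations come from the results of Lasserre \cite{La} and Lasserre and Netzer \cite{LN} on polynomials in a fixed number of variables. In that setting, Klep, Magron and Sch\"otz \cite{KMS} recently showed that the coefficients $1/(2i)!$ suffice, and they bounded the degree for coefficients $(i!)^{-s}$ with $s<1$. They left open whether $s=2$ is the largest exponent that works.

We settle the range of validity of such theorems. Let $w=\sum_ic_ix^{2i}$ be any non-polynomial series with $c_i\geq0$ and $c_0>0$, and let $d$ be its radius of convergence. Our main result, Theorem \ref{main}, gives a Positivstellensatz with perturbation $\epsilon\sum_{i\leq r}c_iK_2^{2i}$ and identifies what it certifies. If
$$\int_\R\frac{\log(1+w(x))}{1+x^2}\,dx$$
diverges, it certifies exactly the $d$-nonnegative quantum multigraphs. If the integral converges, it certifies only those that are already sums of squares. Nothing in between occurs. This answers the question from \cite{KMS}. It also yields Theorem \ref{exact}, a Positivstellensatz with neither a growth hypothesis nor an error.

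Section \ref{degrees} makes all three theorems of \cite{NT} effective, with polynomial degree and with $O(1/\epsilon)$ labels. The latter order is optimal. For strictly positive $a$ that are not sums of squares, the least $r$ in \cite[Theorem 3.6]{NT} turns out to be $(1+o(1))\log(1/\epsilon)/\log\log(1/\epsilon)$. We do not determine the optimal exponent of the degree for general nonnegative $a$.

The logarithmic integral is the classical criterion in weighted approximation and quasianalyticity \cite{Ko}, and we use methods from that theory. That its divergence is sufficient is to be expected from Nussbaum's theorem \cite{Nu}, on which \cite{La} and the qualitative result of \cite{KMS} rest. The link between bounded parameters and weighted graphs is due to \cite{LS2}. The main new points here are the collapse to exact sums of squares in the convergent case, and the bounds.

\section{Sums of squares}\label{sos}

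We use the graph algebras of \cite{NT}. Let $\A_k$ be the real vector space spanned by the graphs in which $k$ distinct vertices carry the labels $1,\dots,k$. Unlabeled isolated vertices are deleted. Two such graphs are multiplied by gluing along equal labels, keeping all edges. The fully labeled graphs span the polynomial algebra $\A_k^0=\R[z_e\mid e\in\binom{[k]}2]$.

Let $\Q=\A_0$ be the space of quantum multigraphs, and $\Q_m$ the finite dimensional subspace spanned by the graphs with at most $m$ edges. Here and below $m\geq1$. We write $\|\cdot\|$ for the $\ell_1$-norm of coefficients. Forgetting the labels is a linear map $\ul{\cdot}\colon\A_k\to\Q$. With $\Sigma^2$ denoting sums of squares, put
$$\Cc_k=\ul{\Sigma^2\A_k^0},\qquad \Sc=\bigcup_k\ul{\Sigma^2\A_k}.$$
These are convex cones, and $\Cc_k\subseteq\Cc_{k+1}\subseteq\Sc$. They are preserved by the {\it scaling} $F\mapsto\lambda^{|E_F|}F$ for $\lambda>0$. Scaling turns $h(K_2)$ into $h(\lambda K_2)$ and $d$-nonnegativity into $d/\lambda$-nonnegativity.

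\begin{definition}
A {\it positive parameter} is a linear functional $t\colon\Q\to\R$ which is nonnegative on every $\Cc_k$. In the terminology of \cite{NT}, this is an isolate indifferent and flatly reflection positive graph parameter.
\end{definition}

For $\psi\colon[k]\to[n]$, averaging only over the maps $\varphi$ that extend $\psi$ defines an algebra homomorphism $t_\psi(\cdot,G)\colon\A_k\to\R$. Hence
\begin{equation}\label{rel}
t(\ul{q^2},G)=n^{-k}\sum_\psi t_\psi(q,G)^2\qquad(q\in\A_k).
\end{equation}
So each $t(\cdot,G)$ is a positive parameter. Let $p_{a,n}\in\A_n^0$ be the polynomial that expresses $t(a,G)$ in the weights of a weighted graph $G$ on $[n]$. By \eqref{rel}, it is a sum of squares if $a\in\Sc$. For instance $p_{a_R,3}=\frac2{27}R$, so $a_R\notin\Sc$, as observed in \cite{NT}.

A functional on a polynomial ring is {\it positive} if it is nonnegative on squares. We will use the following classical facts.
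\begin{itemize}
\item[(F1)] Nonnegative polynomials in $\R[x]$ are sums of squares. The even ones can be written as $\sigma_0(x^2)+x^2\sigma_1(x^2)$ with sums of squares $\sigma_0,\sigma_1$. Every positive functional on $\R[x]$ is given by a measure on $\R$.
\item[(F2)] If $|\alpha|=2m$, then $\sum_i\frac{\alpha_i}{2m}x_i^{2m}\pm x^\alpha$ is a sum of squares \cite{Hu}.
\item[(F3)] If $f\in\R[x_1,\dots,x_N]$ is not a sum of squares, then $L(f)<0$ for some positive functional $L$ on this ring \cite{BCJ,Sch}.
\item[(F4)] If $f$ is a positive definite form, then $(\sum_ix_i^2)^Df$ is a sum of squares for some $D\geq1$ \cite{Re}.
\item[(F5)] For a complex polynomial $H\neq0$ and $\lambda\notin\R$ we have Poisson's inequality
$$\log|H(\lambda)|\leq\frac1\pi\int_\R\frac{|\operatorname{Im}\lambda|}{|x-\lambda|^2}\log|H(x)|\,dx.$$
Equality holds if $H$ has no zero in the open half plane containing $\lambda$ \cite[Chapter III]{Ko}.
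\end{itemize}

The first part of the next lemma is the usual comparison of sampling with and without replacement; see \cite{LC} for a general treatment.

\begin{lemma}\label{basic}
Let $n\geq2$.

(1) For $a\in\Q_m$ we have $\|p_{a,n}\|\leq\|a\|$ and $\|\ul{p_{a,n}}-a\|\leq4m^2\|a\|/n$.

(2) The functionals $t(\cdot,G)$ separate the points of $\Q$, and every positive parameter is nonnegative on $\Sc$.

(3) If $a\in\Q_{2m}$ involves only graphs with at most $n$ vertices, then $\|a\|(1+K_2^{2m})\pm a\in\Cc_n$.
\end{lemma}
\begin{proof}
(1) A graph $F\in\Q_m$ has at most $2m$ vertices, and $p_{F,n}$ is the average over all $\varphi\colon V_F\to[n]$ of a monomial or zero. For injective $\varphi$ this monomial unlabels to $F$. The proportion of the other maps is at most $2m^2/n$.

(2) By (1), $\ul{p_{a,n}}\to a$ in the finite dimensional space $\Q_m$. If all $t(a,G)$ vanish, then all $p_{a,n}$ vanish, so $a=0$. If $a\in\Sc$, then $\ul{p_{a,n}}\in\Cc_n$, so $t(a)\geq0$ for each positive parameter $t$.

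(3) Apply (F2) to a monomial representing $F$, homogenized to degree $2m$ by a variable that is then set to $1$. This gives $1+K_2^{2m}\pm F\in\Cc_n$.
\end{proof}

If a functional $L$ on $\A_n^0$ is invariant under permuting the labels, then $L(f)$ depends only on $\ul f$. We can thus evaluate $L$ at combinations of graphs with at most $n$ vertices.

\begin{lemma}\label{sep}
Let $a$ be as in Lemma \ref{basic}(3), let $g\in\R[x]$ be nonnegative, and suppose $a+g(K_2)\notin\Cc_n$. Then there is an invariant positive functional $L$ on $\A_n^0$ with
$$L(1+K_2^{2m})=1,\qquad 0\leq L(g(K_2))<-L(a)\leq\|a\|,$$
and $|L(z^\alpha)|\leq1$ for $|\alpha|\leq2m$.
\end{lemma}
\begin{proof}
Choose an invariant $f\in\A_n^0$ with $\ul f=a+g(K_2)$. It is not a sum of squares. Take $L$ from (F3) and average it over all permutations. Then $L(a)<-L(g(K_2))\leq0$. By Lemma \ref{basic}(3), $L(1+K_2^{2m})>0$. We normalize this value to $1$, and the same lemma gives the remaining bounds.
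\end{proof}

Let $\Sc_m\subseteq\Sc\cap\Q_{2m}$ be the cone generated by all $\ul{q^2}$, where $q\in\A_k$ involves only graphs with at most $m$ edges and $k$ is arbitrary. We bound the number of labels by means of Hoeffding's decomposition. A related reduction for simple graphs is given in \cite{RSST}.

\begin{lemma}\label{closed}
In the definition of $\Sc_m$ it suffices to take $k=2m$. The cone $\Sc_m$ is closed.
\end{lemma}
\begin{proof}
Let $E_i\colon\A_k\to\A_k$ move the label $i$ to a new isolated vertex. The $E_i$ are commuting idempotents. Moreover $\ul{(E_ip)q}=\ul{p(E_iq)}$, since both sides arise by gluing along all labels except $i$. For $I\subseteq[k]$ put $\Pi_I=\prod_{i\in I}(1-E_i)\prod_{i\notin I}E_i$. These maps sum to the identity and annihilate each other, so
$$\ul{q^2}=\sum_I\ul{(\Pi_Iq)^2}.$$
If $F$ has at most $m$ edges and $|I|>2m$, then some label in $I$ is isolated in $F$, and so $\Pi_IF=0$. For the other $I$, the labels outside $I$ are isolated in $\Pi_Iq$ and can be dropped. This proves the first claim.

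Let $V\subseteq\A_{2m}$ be the finite dimensional span of the graphs with at most $m$ edges. Let $V_0\subseteq V$ be the common kernel of all $t_\psi(\cdot,G)$. By \eqref{rel} and Lemma \ref{basic}(2), $\ul{q^2}$ depends only on the class of $q$ in $V/V_0$. Let $q$ run through a unit sphere of $V/V_0$. The convex hull of the elements $\ul{q^2}$ is compact, and by \eqref{rel} it does not contain $0$. So the cone $\Sc_m$ that it generates is closed.
\end{proof}

\section{Perturbations}\label{pert}

A {\it weight} is a series $w=\sum_{i\geq0}c_ix^{2i}$ with all $c_i\geq0$, with $c_0>0$, and with infinitely many $c_i>0$. Let $d(w)\in[0,\infty]$ be its radius of convergence, and $w_r=\sum_{i\leq r}c_ix^{2i}$. A positive parameter $t$ is {\it $w$-summable} if $\sum_ic_it(K_2^{2i})<\infty$. For $h\colon\R\to[0,\infty]$ put
$$J(h)=\frac1\pi\int_\R\frac{\log(1+h(x))}{1+x^2}\,dx.$$
Thus $J(w)=\infty$ whenever $d(w)<\infty$. Here is our main result.

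\begin{theorem}\label{main}
For a weight $w$ and a quantum multigraph $a$, the following are equivalent:
\begin{enumerate}
\item[(i)] $t(a)\geq0$ for every $w$-summable positive parameter $t$.
\item[(ii)] For every $\epsilon>0$ there is some $r$ with $a+\epsilon\,w_r(K_2)\in\Cc_r$.
\end{enumerate}
If $J(w)=\infty$, they hold if and only if $a$ is $d(w)$-nonnegative. If $J(w)<\infty$, they hold if and only if $a\in\Sc$.
\end{theorem}

We derive this from two propositions on single perturbations. Call a polynomial {\it admissible} if it is even and has nonnegative coefficients. We will often use the estimates
\begin{align}
\frac1\pi\int_\R\frac{\log(1+x^2/\rho^2)}{1+x^2}\,dx&=2\log\Bigl(1+\frac1\rho\Bigr)\leq\frac2\rho&&(\rho>0),\label{up}\\
\frac1\pi\int_\R\frac{\log\max(1,x^2/\rho^2)}{1+x^2}\,dx&\geq\frac2{\pi\rho}&&(\rho\geq1).\label{low}
\end{align}
The first is (F5) at $\lambda=\ii$. The second follows from $1+x^2\leq2x^2$ for $|x|\geq1$.

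The first proposition says that perturbations with small $J$ certify nothing new.

\begin{proposition}\label{obstruction}
Let $a\in\Q_{2m}$. Suppose that $a+h_\nu(K_2)\in\Sc$ for a sequence of admissible polynomials with $J(h_\nu)\to0$. Then $a\in\Sc_m$.
\end{proposition}
\begin{proof}
Write $a+h_\nu(K_2)=\sum_l\ul{q_l^2}$ with $q_l\in\A_k$, where $k$ and the $q_l$ depend on $\nu$. Deleting from each $q_l$ all graphs with more than $m$ edges gives an element $b_\nu\in\Sc_m$. By Lemmas \ref{basic}(2) and \ref{closed}, and since $\Q_{2m}$ is finite dimensional, it suffices to show $t(b_\nu,G)\to t(a,G)$ for each weighted graph $G$.

Fix $G$ on $[n]$, with all weights bounded by some $W\geq1$. Consider the vector-valued polynomial
$$v_\nu(x)=\bigl(n^{-k/2}\,t_\psi(q_l,xG)\bigr)_{l,\psi}=\sum_jv_{\nu j}x^j,$$
and put $g(x)=\log(1+h_\nu(Wx))$. By \eqref{rel}, its Euclidean norm satisfies
\begin{equation}\label{line}
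|v_\nu(x)|^2=t\bigl(a+h_\nu(K_2),xG\bigr)\leq A(1+x^2)^m\ee^{g(x)}\qquad(x\in\R),
\end{equation}
with $A\geq1$ independent of $\nu$.

Let $\lambda\notin\R$ and $|\lambda|=\rho\geq1$. We have
$$Y:=\int_{|x|>2\rho}\frac{g(x)}{x^2}\,dx\leq2\int_\R\frac{g(x)}{1+x^2}\,dx\leq2\pi WJ(h_\nu).$$
Since $g$ increases with $|x|$, we have $g\leq g(2\rho)\leq\rho Y$ on $[-2\rho,2\rho]$. Outside this interval, the Poisson kernel at $\lambda$ is at most $4\rho/(\pi x^2)$. So the Poisson integral of $g$ at $\lambda$ is at most $(1+4/\pi)\rho Y\leq15\rho WJ(h_\nu)$. That of $\log(1+x^2)$ is at most $2\log(1+\rho)$. Applying (F5) to $\langle v_\nu(\cdot),u\rangle$, for complex unit vectors $u$, gives
$$|v_\nu(\lambda)|^2\leq A(1+\rho)^{2m}\exp\bigl(15\rho WJ(h_\nu)\bigr).$$
By Cauchy's estimate, $\limsup_\nu|v_{\nu j}|^2\leq A(1+\rho)^{2m}\rho^{-2j}$ for every $\rho\geq1$. Thus each sequence $(v_{\nu j})_\nu$ is bounded, and it tends to $0$ if $j>m$.

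Since $J(h_\nu)\to0$, each coefficient of $h_\nu$ tends to $0$. Adding the coefficients of $1,x,\dots,x^{2m}$ in the identity in \eqref{line} therefore gives
$$\sum_{i+j\leq2m}\langle v_{\nu i},v_{\nu j}\rangle\longrightarrow t(a,G).$$
The terms with $i>m$ or $j>m$ tend to $0$. The others sum to $t(b_\nu,G)$.
\end{proof}

When $J(h)$ is large, we first build a certificate with denominators $1+z_e^2$, and then cancel them by a multiplier close to $1$. This localization idea appears in Marshall's proof of Nussbaum's theorem \cite{Ma}. We need a quantitative multiplier.

\begin{lemma}\label{mult}
Let $D,P\geq1$ be integers and $0<\eta\leq1$. Let $h$ be admissible, with $h(1)\leq1$ and $J(h)\geq20DP\log(6D/\eta)$. Then there is an even nonnegative polynomial $B$, divisible by $(1+x^2)^D$, such that
$$|B-1|^P\leq\eta^P(1+h)\quad\text{on }\R.$$
\end{lemma}
\begin{proof}
Write $h=\sum_{j=0}^rh_jx^{2j}$ with $h_r>0$, and put
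$$M(x)=\max(1,h_1x^2,\dots,h_rx^{2r}).$$
As a function of $\log x^2$, the function $\log M$ is convex and piecewise linear with integer slopes. It vanishes for $|x|\leq1$. Hence
$$M(x)=\prod_{j=1}^r\max(1,x^2/\rho_j^2)\qquad\text{with }1\leq\rho_1\leq\dots\leq\rho_r.$$
Evaluating at $\rho_j$ gives $h_j\leq(\rho_1\cdots\rho_j)^{-2}$. So $1+h\leq2\prod_j(1+x^2/\rho_j^2)$, and \eqref{up} yields $J(h)\leq1+2\sum_j1/\rho_j$.

Let $s=DP$ and $\tau_l=\rho_{ls}$ for $1\leq l\leq r/s$. Put
$$M_0(x)=\prod_l\max(1,x^2/\tau_l^2)=\max_{0\leq l\leq r/s}\frac{x^{2l}}{(\tau_1\cdots\tau_l)^2}.$$
Since the $\rho_j$ increase, we have $M_0^s\leq M\leq1+h$ and
$$\sum_l\frac1{\tau_l}\geq\frac1s\sum_{j\geq s}\frac1{\rho_j}\geq\frac{J(h)}{2s}-\frac32.$$
The polynomial $V=\sum_{0\leq l\leq r/s}2^{-l-1}x^{2l}/(\tau_1\cdots\tau_l)^2$ satisfies
$$\tfrac12M_0(x/\sqrt2)\leq V(x)\leq M_0(x).$$
Write $V=|H|^2$ on $\R$, with a polynomial $H$ whose zeros lie in the lower half plane. By (F5) and \eqref{low},
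$$\log|H(\ii)|\geq-\frac{\log2}2+\frac1{\sqrt2\,\pi}\sum_l\frac1{\tau_l}\geq\frac{J(h)}{10s}-1\geq\log\frac{6D}\eta.$$
So $Q=H/H(\ii)$ satisfies $Q(\ii)=1$, and $|Q|\leq\frac\eta{6D}M_0^{1/2}$ on $\R$. For real $x$ put
$$B_0(x)=\tfrac12\bigl(|1-Q(x)|^2+|1-Q(-x)|^2\bigr).$$
This is an even nonnegative polynomial. It is divisible by $1+x^2$, and $|B_0-1|\leq\frac\eta{2D}M_0$. Since $M_0\geq1$, the polynomial $B=B_0^D$ satisfies
$$|B-1|\leq\Bigl(\bigl(1+\tfrac\eta{2D}\bigr)^D-1\Bigr)M_0^D\leq\eta M_0^D.$$
Raising this to the power $P$ finishes the proof.
\end{proof}

The certificate with denominators comes from the polynomial kernel method \cite{FF,LaS}, with a Jackson kernel moved from the circle to the line. Let $I=(-\pi/2,\pi/2)$. The constants implied by $\lesssim$ depend only on $m$.

\begin{lemma}\label{kernel}
Let $m,n\geq1$, $d\in[1,\infty]$ and $D=(m+1)n$. Let $\chi$ be the indicator function of $\{|x|>d+1/n\}$. There are a bounded continuous function $y\colon I\to[-d,d]$ and a function $\Phi\geq0$ on $\R\times I$ with these properties:

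(1) $(1+x^2)^D\Phi(x,\theta)$ is a polynomial in $x,\cos\theta,\sin\theta$.

(2) The functions $f_j(x)=\int_I\Phi(x,\theta)y(\theta)^j\,d\theta$ satisfy $f_0=1$ and
$$|f_j(x)-x^j|\lesssim(1+x^2)^m\bigl(1/n+\chi(x)\bigr)\qquad(j\leq m).$$
\end{lemma}
\begin{proof}
Let $\kappa(u)$ be the multiple of $(\sin nu/\sin u)^{2m+2}$ with $\int_I\kappa=1$. It has period $\pi$. On $I$, the quantity $|\sin nu/\sin u|$ is at most $\min(n,\frac{\pi}{2|u|})$, and for $|u|\leq\frac{\pi}{2n}$ it is at least $2n/\pi$. Hence
\begin{equation}\label{jackson}
\int_I|u|^l\kappa(u)\,du\lesssim n^{-l}\qquad(0\leq l\leq2m).
\end{equation}
Put $\phi=\arctan x$ and $\Phi(x,\theta)=\kappa(\theta-\phi)$. Then (1) holds, because $\kappa(u)$ is a polynomial of degree at most $D$ in $\cos^2u$, and
$$\cos^2(\theta-\phi)=(\cos\theta+x\sin\theta)^2/(1+x^2).$$

Let $\operatorname{pr}$ be the nearest point projection onto $[-\min(d,n),\min(d,n)]$, and put $y(\theta)=\operatorname{pr}(\tan\theta)$. By periodicity we may substitute $\theta=\phi+u$ with $u\in I$. If $|u|\leq\frac12\cos\phi$, then $\cos\theta\geq\frac12\cos\phi$, and so
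$$|y(\theta)-\operatorname{pr}(x)|\leq|\tan\theta-\tan\phi|=\frac{|\sin u|}{\cos\phi\cos\theta}\leq2|u|(1+x^2).$$
Otherwise $|y(\theta)-\operatorname{pr}(x)|\leq2n\leq8nu^2(1+x^2)$. We also have $|\operatorname{pr}(x)-x|\leq(1+x^2)(1/n+\chi(x))$. Altogether $|y(\theta)-x|\leq(1+x^2)\Delta$, where $\Delta=2|u|+8nu^2+1/n+\chi(x)$. Consequently
$$|y(\theta)^j-x^j|\leq(1+x^2)^j\sum_{l=1}^j\binom jl\Delta^l.$$
By \eqref{jackson}, $\int_I\Delta^l\kappa\lesssim1/n+\chi(x)$ for $1\leq l\leq m$. This proves (2).
\end{proof}

\begin{proposition}\label{effective}
For each $m$ there is an integer $C\geq2$ with the following property. Let $d\in[1,\infty]$, and let $a\in\Q_m$ be $d$-nonnegative with $\|a\|\leq1$. Let $n\geq C$, and let $h$ be admissible with
$$h(1)\leq1,\qquad J(h)\geq Cn^3\log n,\qquad h(d+1/n)\geq n^C\ \text{ if }d<\infty.$$
Then $a+\frac Cn(1+K_2^{2C})+h(K_2)\in\Cc_n$.
\end{proposition}
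\begin{proof}
We may assume that $m$ is a power of two. Let $C\geq8m^2$ be large; the implied constants below do not depend on it. Suppose the conclusion fails. Lemma \ref{sep}, with $C$ in place of $m$, gives an invariant positive functional $L$ on $\A_n^0$ with
$$L(a)<-C/n,\qquad L(h(K_2))\leq1,\qquad|L(z^\alpha)|\leq1\quad(|\alpha|\leq2C).$$
By (F1) and invariance, a single measure $\mu$ represents $L$ on each $\R[z_e]$. Its mass is at most $1$, so the norms $\|\cdot\|_q$ of $L^q(\mu)$ increase with $q$. We have
\begin{equation}\label{mu}
\int(1+h)\,d\mu\leq2,\qquad\|(1+x^2)^m\|_{8m}\lesssim1,\qquad\|\chi\|_{8m}\leq1/n,
\end{equation}
where the last bound is Markov's inequality for $h$.

Consider the seminorm $|f|_L=L(f^2)^{1/2}$ on $\A_n^0$. If $s$ is a power of two and $u_1,\dots,u_l\in\R[x]$ with $l\leq s$, then
\begin{equation}\label{holder}
|u_1(z_{e_1})\cdots u_l(z_{e_l})|_L\leq\|u_1\|_{2s}\cdots\|u_l\|_{2s}.
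\end{equation}
To see this, add factors $1$ until $l=s$. The case $s=1$ is clear. Otherwise split the product into halves $U,V$, use $|UV|_L^2\leq|U^2|_L|V^2|_L$, and apply induction to the polynomials $u_i^2$.

Now let $s$ be a power of two with $n^2\leq s<2n^2$. If $C$ is large enough, Lemma \ref{mult} applies with $D=(m+1)n$, $P=2s$ and $\eta=n^{-3}$. By \eqref{mu}, the resulting $B$ satisfies $\|B-1\|_{2s}\leq2n^{-3}$. Take $\Phi,y,f_j$ from Lemma \ref{kernel}. Then $g_j=Bf_j$ is a polynomial, and $g_0=B$. For $j\leq m$, H\"older's inequality and \eqref{mu} give
\begin{equation}\label{gj}
\|g_j-x^j\|_{2m}\leq\|B\|_{4m}\|f_j-x^j\|_{4m}+\|B-1\|_{4m}\|x^j\|_{4m}\lesssim1/n.
\end{equation}

Write $p=p_{a,n}=\sum_\alpha p_\alpha z^\alpha$ and $N=\binom n2$, and consider
$$\sigma=\sum_\alpha p_\alpha\prod_eg_{\alpha_e}(z_e)=\int_{I^N}p\bigl((y(\theta_e))_e\bigr)\prod_eB(z_e)\Phi(z_e,\theta_e)\,d\theta.$$
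The first factor of the integrand is a nonnegative number, since $a$ is $d$-nonnegative. Each other factor is a nonnegative univariate polynomial of bounded degree, and so a sum of squares. Hence $L(\sigma)\geq0$.

We compare $L(\sigma)$ with $L(p)$. For $|\alpha|\leq m$, choose a set $E$ of $m$ pairs that contains the support of $\alpha$. Put $U=\prod_{e\in E}g_{\alpha_e}(z_e)$ and $V=\prod_{e\notin E}B(z_e)$. Expand these products around $z^\alpha$ and $1$. Applying \eqref{holder} with $m$ and with $s$ factors, and using \eqref{gj}, we get
$$|U-z^\alpha|_L\lesssim1/n,\qquad|V-1|_L\leq(1+2n^{-3})^N-1\lesssim1/n.$$
Therefore
$$|L(UV)-L(z^\alpha)|\leq|U-z^\alpha|_L|V|_L+|z^\alpha|_L|V-1|_L\lesssim1/n.$$
By Lemma \ref{basic}(1), $\|p\|\leq1$ and $|L(p)-L(a)|\leq4m^2/n$. It follows that $-L(a)\leq L(\sigma)-L(a)\lesssim1/n$. For large $C$ this contradicts $L(a)<-C/n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
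If (ii) holds, then $t(a)\geq-\epsilon\sum_ic_it(K_2^{2i})$ for all $\epsilon>0$ and all positive parameters $t$. This gives (i).

The converse is a compactness argument like the one in \cite{NT}. Suppose (ii) fails for some $\epsilon$. Choose $m$ with $a\in\Q_{2m}$ and $c_m>0$. For every $r\geq4m$, Lemma \ref{sep} gives an invariant positive functional $L_r$ on $\A_r^0$ with
$$L_r(1)\leq1,\qquad L_r(w_r(K_2))\leq\|a\|/\epsilon,\qquad L_r(a)\leq-\epsilon\min(c_0,c_m).$$
Any graph $F$ lies in some $\Q_{2i}$ with $c_i>0$. By Lemma \ref{basic}(3), $|L_r(F)|\leq1+\|a\|/(\epsilon c_i)$ for large $r$. So a subsequence of the $L_r$ converges at every graph. The limit is a $w$-summable positive parameter that is negative at $a$. Thus (i) and (ii) are equivalent.

Let $J(w)<\infty$. Then $J(\epsilon w_r)\leq J(\epsilon w)\to0$ as $\epsilon\to0$, by dominated convergence. So (ii) implies $a\in\Sc$ by Proposition \ref{obstruction}. Conversely, $a\in\Sc$ implies (i) by Lemma \ref{basic}(2).

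Let $J(w)=\infty$ and $d=d(w)$. If all weights of $G$ are bounded by $d$, then $t(\cdot,xG)$ is $w$-summable for $0\leq x<1$. Letting $x\to1$ shows that (i) implies $d$-nonnegativity.

Conversely, let $a\in\Q_m$ be $d$-nonnegative, and assume first $d>0$. By scaling we may assume $d\in\{2,\infty\}$, so that $w(1)<\infty$. We may also assume $\|a\|\leq1$, $\epsilon\leq1$ and $\epsilon w(1)\leq1$. Take $C$ from Proposition \ref{effective}. Choose $i\geq C$ with $c_i>0$, and then $A\geq1$ with $1+x^{2C}\leq Aw_i$ on $\R$. Put $n=\lceil AC/\epsilon\rceil$ and $h=\epsilon w_r$. As $r\to\infty$, monotone convergence gives
\begin{equation}\label{Jeps}
J(h)\geq J(w_r)-\log(1/\epsilon)\longrightarrow\infty.
\end{equation}
If $d<\infty$, then also $h(d+1/n)\to\infty$. So the proposition applies for large $r$. For $r\geq i$ we have $\frac Cn(1+x^{2C})+h\leq2\epsilon w_r$ on $\R$. By (F1), $a+2\epsilon w_r(K_2)\in\Cc_n$ for all large $r$, which proves (ii).

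If $d=0$, then $a+\epsilon c_0$ is $d'$-nonnegative for some $d'>0$. The weight with coefficients $\min(c_i,(d')^{-2i})$ has radius $d'$. Applying the previous case to it gives (ii).
\end{proof}

We can now remove both the growth hypothesis and the error. The result is the multigraph counterpart of (F3).

\begin{theorem}\label{exact}
A quantum multigraph $a\in\Q_{2m}$ is nonnegative at every positive parameter if and only if $a=\sum_l\ul{q_l^2}$, with $q_l\in\A_{2m}$ involving only graphs with at most $m$ edges. It suffices to test the $w$-summable parameters, for any one weight with $J(w)<\infty$.
\end{theorem}
\begin{proof}
Such weights exist by Example \ref{weights} below. Nonnegativity at the $w$-summable parameters gives $a\in\Sc$ by Theorem \ref{main}. Proposition \ref{obstruction} with $h_\nu=0$ then gives $a\in\Sc_m$, and Lemma \ref{closed} applies. The converse is Lemma \ref{basic}(2).
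\end{proof}

\begin{remark}
The condition in Theorem \ref{exact} is the feasibility of one explicit semidefinite program, so it is decidable for rational $a$. In contrast, nonnegativity on weighted graphs is undecidable \cite{BRW}. For simple graphs the analogue of Theorem \ref{exact} is false, by \cite{LS,HN}.
\end{remark}

\begin{example}\label{weights}
(1) Let $c_i=(\rho_1\cdots\rho_i)^{-2}$ with $1\leq\rho_1\leq\rho_2\leq\cdots$. Then $w_r$ lies between $\prod_{j\leq r}\max(1,x^2/\rho_j^2)$ and $\prod_{j\leq r}(1+x^2/\rho_j^2)$. By \eqref{up} and \eqref{low},
\begin{equation}\label{carleman}
\frac2\pi\sum_{j\leq r}\frac1{\rho_j}\leq J(w_r)\leq1+2\sum_{j\leq r}\frac1{\rho_j}.
\end{equation}
So for $s>0$, the coefficients $(i!)^{-s}$ certify all nonnegative quantum multigraphs if $s\leq2$, and only $\Sc$ if $s>2$. The weight in \cite[Theorem 3.6]{NT} has $s=1$. For $\rho_j=j\log^\beta(j+2)$ with $\beta\geq0$, the first alternative holds exactly when $\beta\leq1$.

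(2) Let $s>2$. For small $\epsilon>0$, none of the polynomials
$$R+\epsilon\sum_{i\leq r}\frac{(x_1^2+x_2^2+x_3^2)^i}{(i!)^s},\qquad r\geq0,$$
is a sum of squares. Otherwise, identify the variables with $z_{12},z_{13},z_{23}$. By (F2), $a_R$ would satisfy (ii) for $c_i=3^i(i!)^{-s}$. But this weight has $J(w)<\infty$ by \eqref{up}, and $a_R\notin\Sc$. So $2$ is the largest exponent in Lasserre's theorem, as asked in \cite[Section 1.1]{KMS}.
\end{example}

\section{Degree bounds}\label{degrees}

We first give effective versions of the three theorems in \cite{NT}. Their hypotheses imply those below, since densities are among the parameters tested there. We let $\epsilon\to0$, and constants may depend on $a$, $d$ and $w$.

\begin{theorem}\label{bounds}
The following hold with $k=O(1/\epsilon)$.

(1) Let $a$ be $d$-nonnegative with $0<d<\infty$. For some $r=O(\epsilon^{-3}\log(1/\epsilon))$,
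$$a+\epsilon\bigl(1+d^{-2r}K_2^{2r}\bigr)\in\Cc_k\quad\text{and}\quad a+2\epsilon=\ul{\sigma_0+\sigma_1\cdot(d^2-z_{12}^2)},$$
with $\sigma_0,\sigma_1\in\Sigma^2\A_k^0$ of degree at most $2r$.

(2) Let $a$ be nonnegative, and let $w$ be a weight with $d(w)=J(w)=\infty$. There is a constant $C'$ such that $a+\epsilon w_r(K_2)\in\Cc_k$ whenever $J(w_r)\geq C'\epsilon^{-3}\log(1/\epsilon)$. For $w=\exp(x^2)$ this holds for some $r=O(\epsilon^{-6}\log^2(1/\epsilon))$.
\end{theorem}
\begin{proof}
(1) Assume $d=1$ and $\|a\|\leq1$. Put $n=\lceil4C/\epsilon\rceil$ and $h=\frac\epsilon2x^{2r}$. For $r\geq\log_2(2/\epsilon)$ we have $h\geq(x/2)^{2r}$, so $J(h)\geq r/\pi$ by \eqref{low}. Also $h(1+1/n)\geq\frac\epsilon24^{r/n}$. Thus Proposition \ref{effective} applies with some $r=O(n^3\log n)$, $r\geq C$. Since $\frac Cn(1+x^{2C})+h\leq\epsilon(1+x^{2r})$, the first claim follows from (F1). Averaging the certificate over all permutations of the labels gives a sum of squares $\sigma_0$ of degree at most $2r$. For the second claim, add $\epsilon(1-z_{12}^{2r})=\epsilon(1-z_{12}^2)\sum_{i<r}z_{12}^{2i}$.

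(2) The proof of Theorem \ref{main} uses $n=O(1/\epsilon)$. It requires only that $r$ exceed a constant and that $J(\epsilon w_r)\geq Cn^3\log n$. Now use \eqref{Jeps}, and then \eqref{carleman} with $\rho_j=\sqrt j$.
\end{proof}

\begin{remark}
(1) The order of $k$ is optimal. Let $a$ consist of two disjoint edges, so that $t(a,G)=t(K_2^1,G)^2$. For even $k\geq4$, choose signs $s_1,\dots,s_k$ with sum zero uniformly at random, and substitute $z_{ij}=(s_i+s_j)/2$. The expectation of $z_{12}z_{34}$ is $-1/(k-1)$. So $a+h(K_2)\in\Cc_k$ with $h$ admissible forces $h(1)\geq1/(k-1)$.

(2) A power of $1/\epsilon$ is needed in both degree bounds, though we do not know the optimal one. For the first, take $a=1-K_2^2$ and $d=1$. Setting all $z_e=(1+1/r)^{1/2}$ gives $r\geq1/(4\epsilon)$. For the second, take $a=a_R$ and normalize $c_0=1$. Scaling turns $a_R+\epsilon w_r(K_2)\in\Sc$ into $a_R+\beta w_r(\lambda K_2)\in\Sc$, where $\lambda^6=\epsilon/\beta$. We have
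$$J\bigl(\beta w_r(\lambda x)\bigr)\leq\beta+\frac\lambda\pi\int_\R\frac{\log w_r(x)}{x^2}\,dx\leq\beta+\lambda\bigl(w(1)+2J(w_r)\bigr).$$
By Proposition \ref{obstruction}, the left side is at least a positive constant depending only on $a_R$. Fixing a small $\beta$ gives $J(w_r)\geq c\,\epsilon^{-1/6}$ with $c>0$.
\end{remark}

In the interior of the cone of nonnegative elements the bounds can be made sharp. Call $a\in\Q_{2m}$ {\it strictly positive} if $a-\delta(1+K_2^{2m})$ is nonnegative for some $\delta>0$. For small $\delta$, the element $a_R+\delta(1+K_2^6)$ is strictly positive and not in $\Sc$, because $\Sc\cap\Q_6=\Sc_3$ is closed. For such elements, the size of $J(h)$ decides up to a constant factor whether a perturbation works.

\begin{theorem}\label{threshold}
Let $a\in\Q_{2m}$ be strictly positive and not in $\Sc$. There are $k$ and $0<\gamma<\Gamma$ such that for all admissible $h$ with $h(1)\leq1$:
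\begin{align*}
J(h)\leq\gamma\quad&\Longrightarrow\quad a+h(K_2)\notin\Sc,\\
J(h)\geq\Gamma\quad&\Longrightarrow\quad a+h(K_2)\in\Cc_k.
\end{align*}
\end{theorem}
\begin{proof}
Proposition \ref{obstruction} gives $\gamma$. Choose $0<\delta\leq1$ so that $b=a-3\delta(1+K_2^{2m})$ is nonnegative. By Lemma \ref{basic}(1) and (3), there is some $k\geq4m$ with
\begin{equation}\label{rest}
b-\ul{p_{b,k}}+\delta(1+K_2^{2m})\in\Cc_k.
\end{equation}
Let $N=\binom k2$, and put
$$\omega=\frac1N\sum_ez_e^2,\qquad f=p_{b,k}+\delta\Bigl(1+\frac1N\sum_ez_e^{2m}\Bigr).$$
The homogenization of $f$ is positive definite. By (F4), after rescaling the variables, $(1+\omega)^Df$ is a sum of squares for some $D$. By (F2), and since $N^m\omega^m-\sum_ez_e^{2m}$ is a sum of squares, there is $A\geq1$ such that $U\pm f$ are sums of squares for $U=A(1+\omega^m)$. None of these data depend on $h$.

Write $h=\sum_jh_jx^{2j}$ and put $\tilde h=\sum_{j>m}h_jx^{2j-2m}$. From $h(1)\leq1$ we get $\tilde h\leq1+h$ on $\R$, as well as
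$$1+h\leq2(1+x^2)^m(1+\tilde h),\qquad(1+x^{2m})(1+\tilde h)\leq2(1+x^{2m}+h).$$
Thus $J(\tilde h)\geq J(h)-(2m+1)\log2$. If $\Gamma$ is large, Lemma \ref{mult} applies to $\tilde h$ with $P=1$ and $\eta=\delta/(2A)$. It gives $B$ with $|B-1|\leq g$, where $g=\eta(1+\tilde h)$.

For an even polynomial $u$, let $u^*$ arise by substituting $\omega$ for $x^2$. By (F1), $u^*$ is a sum of squares if $u\geq0$. Since $B/(1+x^2)^D$ is even and nonnegative, $fB^*$ is a sum of squares. So is
$$f+Ug^*=fB^*+\tfrac12(U+f)(g-B+1)^*+\tfrac12(U-f)(g+B-1)^*.$$
Since $A(1+x^{2m})g\leq\delta(1+x^{2m})+h$, also $f+\delta(1+\omega^m)+h^*$ is a sum of squares. Averaging (F2) over the monomials of $\omega^j$ shows that $\frac1N\sum_ez_e^{2j}-\omega^j$ is a sum of squares for each $j$. Hence
$$\ul{p_{b,k}}+2\delta(1+K_2^{2m})+h(K_2)\in\Cc_k.$$
Adding \eqref{rest} finishes the proof.
\end{proof}

\begin{corollary}
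Let $a$ be strictly positive and not in $\Sc$. The least $r$ with $a+\epsilon\sum_{i\leq r}K_2^{2i}/i!\in\Cc_r$ satisfies
$$r=(1+o(1))\,\frac{\log(1/\epsilon)}{\log\log(1/\epsilon)}\qquad(\epsilon\to0).$$
\end{corollary}
\begin{proof}
Let $\ell=\log(1/\epsilon)$, $1\leq r\leq\ell$, $h=\epsilon\sum_{i\leq r}x^{2i}/i!$ and $\rho^2=r\,\ee^{\ell/r-1}$. The function $i\mapsto i\,\ee^{\ell/i}$ decreases on $(0,\ell]$, and $i!\geq(i/\ee)^i$. So $\epsilon/i!\leq\rho^{-2i}$ for $1\leq i\leq r$. Together with $r!\leq r^r$, this gives
$$\max\bigl(1,x^2/(\ee\rho^2)\bigr)^r\leq1+h\leq(1+\epsilon)(1+x^2/\rho^2)^r.$$
By \eqref{up} and \eqref{low},
$$\frac{2}{\pi\sqrt\ee}\cdot\frac r\rho\leq J(h)\leq\epsilon+\frac{2r}\rho.$$
For $r=\lceil\beta\ell/\log\ell\rceil$ with fixed $\beta>0$, we have $(r/\rho)^2=\ell^{1-1/\beta+o(1)}$. So $J(h)$ tends to $0$ if $\beta<1$, and to $\infty$ if $\beta>1$. The membership in question persists when $r$ increases, so Theorem \ref{threshold} gives the claim.
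\end{proof}

\end{document}
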